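\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\sP}{\mathsf P}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathcal E}
\newcommand{\SSS}{\mathcal S}
\newcommand{\e}{\mathrm e}
\newcommand{\bR}{\bar R}
\newcommand{\ua}{\underline\alpha}
\newcommand{\oa}{\overline\alpha}

\begin{document}

\title{Trapping and the support of closed random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of distinct vertices visited by the simple random walk on a connected graph of bounded degree, conditioned to be back at its starting point at time $2k$. McKenzie, Rasmussen and Srivastava proved that this number is at least of order $k^{1/5}$ and asked whether the exponent is sharp; the cycle only shows that it cannot exceed $1/2$. We prove that it is sharp. In every degree $d\ge3$ there are regular graphs on which the order $k^{1/5}$ is attained from every starting vertex. We also give a lower bound on the support in terms of the return probability, and show that it is attained over a wide range of decay rates. Finally, we determine all pairs of lower and upper growth exponents that occur on a fixed infinite graph. The least possible upper exponent is $1/3$.
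\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A random walk that is forced to be back at its starting point at a prescribed time can behave very differently from a free one. If the free walk disperses quickly but the graph contains a small region that is slow to leave, the cheapest way to return may be to wait there. For walks among i.i.d.\ conductances on the lattice, Berger, Biskup, Hoffman and Kozma~\cite{BBHK} used such waiting to exhibit anomalously large return probabilities. Biskup, Louidor, Rozinov and Vandenberg-Rodes~\cite{BLRV} then proved that, when the decay is anomalous, waiting is what the conditioned walk actually does. They split the lattice into a \emph{strong component}, on which the walk spreads out, and finite \emph{traps}. They show that the conditioned walk takes few steps on the strong component, and they control the time spent in a trap through the spectrum of the walk killed on leaving it.

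The size of the region that holds a conditioned walk also matters in spectral graph theory. Jiang, Tidor, Yao, Zhang and Zhao~\cite{JTYZZ} solved the problem of equiangular lines with a fixed angle by showing that the second eigenvalue of a connected bounded-degree graph has sublinear multiplicity. For the random walk matrix on $n$ vertices, McKenzie, Rasmussen and Srivastava~\cite{MRS} obtained the bound $n/(\log n)^{1/5-o(1)}$; see Zhao~\cite{Zhao} for a survey. Their proof rests on the fact that a closed walk with many distinct vertices is likely to be destroyed when a few random vertices are deleted. The exponent $1/5$ comes from their lower bound on the number of distinct vertices, and they left open whether that bound is the right one.

Here we carry the method of~\cite{BLRV} over to graphs with unit conductances and use it to settle this question.

\subsection{Model and known facts}
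Let $G=(V,E)$ be a connected graph with degrees at most $\Delta$. Let $(X_t)$ be the simple random walk on $G$, with transition kernel $\sP$. We write $P^o$ and $E^o$ for probability and expectation when $X_0=o$. A \emph{closed random walk} of length $2k$ is a sample from $P^o(\,\cdot\,|X_{2k}=o)$. Its \emph{support} and mean support are
\begin{equation}
R_k:=\bigl|\{X_0,\dots,X_{2k}\}\bigr|,\qquad \bR_k:=E^o(R_k\,|\,X_{2k}=o).
\end{equation}

Without the conditioning, the support is at least of order $k^{1/2}$ as long as $|V|>2k$. This follows from Barnes and Feige~\cite{BF}; see Benjamini and Salez~\cite{BS} for recent work on the unconditioned range. Closed walks on transitive graphs were studied by Benjamini, Izkovsky and Kesten~\cite{BIK}. For general graphs the best result we know of is \cite[Theorem~1.3]{MRS}: if $|V|>2k$, then
\begin{equation}\label{E:MRS}
P^o(R_k\le s\,|\,X_{2k}=o)\le\exp\Bigl(-\frac{k}{65\Delta^7s^4}\Bigr)
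\quad\text{for}\quad s\le\frac14\Bigl(\frac{k}{\Delta^7\log\Delta}\Bigr)^{1/5}.
\end{equation}
In the other direction, the cycle has $\bR_k$ of order $k^{1/2}$.

The following computation suggests how to go below $k^{1/2}$. It is only a guide and is not used in the proofs. Insert a pipe of length $L$ into an edge of a regular tree with branching number $b$. Staying in the pipe costs $\e^{-\Theta(k/L^2)}$, while returning through the tree costs $\e^{-\Theta(k)}$, so the closed walk settles in the pipe. Like any one-dimensional walk that avoids the ends of an interval, it spends a fraction $L^{-3}$ of its time at the ends. It thus makes about $m=k/L^3$ excursions into the tree. One excursion reaches a given vertex at depth $r$, and comes back, with probability about $b^{-2r}$. The $m$ excursions therefore cover only about $m^{1/2}$ vertices. The total support is of order
\begin{equation}\label{E:guess}
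L+(k/L^3)^{1/2},
\end{equation}
which for $L=k^{1/5}$ is of order $k^{1/5}$.

\subsection{Questions to be answered}
The first question is the one raised in \cite{MRS} right after \eqref{E:MRS}: where in $[\frac15,\frac12]$ does the optimal exponent lie? We show that it is $1/5$, even if the starting point may be chosen freely (Theorem~\ref{T:fifth}).

The second is which feature of the graph allows the support to be this small. We answer in terms of the return probability, which gives a lower bound of exactly the form \eqref{E:guess} (Theorems~\ref{T:lower} and~\ref{T:one}).

The graphs in Theorem~\ref{T:fifth} depend on $k$. The last question is what remains possible on one infinite graph as $k\to\infty$. Here a new exponent, $1/3$, appears (Theorem~\ref{T:fixed}).

\section{Assumptions and Results}

\subsection{Setup}
Our standing hypothesis is that of \cite{MRS}, with infinite graphs allowed.

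\begin{assumption}\label{A}
The graph $G$ is simple and connected, its degrees are at most $\Delta$, and $|V|>2k$, where $k\ge1$.
\end{assumption}

Constants $c,C\in(0,\infty)$ depend only on $\Delta$, or on $d$ for $d$-regular graphs, and may change from line to line. We write $f\asymp g$ when $cg\le f\le Cg$. The cost of returning is measured by
\begin{equation}
\phi_k:=1-\log\sP^{2k}(o,o),\qquad\text{so that}\qquad 1\le\phi_k\le1+2k\log\Delta.
\end{equation}
The natural scale of the support will turn out to be
\begin{equation}
\sigma_k:=\max\bigl\{(k/\phi_k)^{1/2},\ \phi_k^{3/4}k^{-1/4}\bigr\}.
\end{equation}
The geometric mean of the two terms, with weights $\frac35$ and $\frac25$, is $k^{1/5}$. Hence $\sigma_k\ge k^{1/5}$.

For infinite $G$, let $\rho$ denote the spectral radius of $\sP$. Recall that $\sP^{2k}(o,o)\le\rho^{2k}$ and $\sP^{2k}(o,o)^{1/2k}\to\rho$; see \cite[Chapter~6]{LP}. We also set
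\begin{equation}
\ua:=\liminf_{k\to\infty}\frac{\log\bR_k}{\log k},\qquad
\oa:=\limsup_{k\to\infty}\frac{\log\bR_k}{\log k}.
\end{equation}

\subsection{Results}
We begin with the answer to the question from \cite{MRS}.

\begin{theorem}\label{T:fifth}
For every $d\ge3$ and $k\ge1$ there is a connected $d$-regular graph with $2^k<|V|\le C^k$ such that, for every vertex $o$,
\begin{equation}
E^o\bigl(\e^{cR_k}\,\big|\,X_{2k}=o\bigr)\le\exp\bigl(Ck^{1/5}\bigr).
\end{equation}
In particular, $\bR_k\le Ck^{1/5}$ for every starting vertex.
\end{theorem}

Together with \eqref{E:MRS}, this determines the least possible mean support up to a constant factor. Since the bound holds at every vertex, randomizing the starting point does not help. It also holds with $k\asymp\log|V|$, which is the regime used for eigenvalue multiplicities in \cite{MRS}.

Next comes the lower bound. As $\sigma_k\ge k^{1/5}$, it recovers the exponent in \eqref{E:MRS}, and it gives more unless $\phi_k\asymp k^{3/5}$.

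\begin{theorem}\label{T:lower}
Under Assumption~\ref{A}, for all $s>0$,
\begin{equation}\label{E:lower}
P^o(R_k\le s\,|\,X_{2k}=o)\le2\exp\bigl(-c\,\sigma_k^2/s^2\bigr).
\end{equation}
In particular, $\bR_k\ge c\,\sigma_k$.
\end{theorem}

Both terms in the definition of $\sigma_k$ are needed, and neither can be enlarged.

\begin{theorem}\label{T:one}
For every $d\ge3$ and every integer $L\ge L_0:=12d^2$ there is an infinite connected $d$-regular graph, with a vertex $o$, such that for all $k\ge1$,
\begin{equation}\label{E:one}
\frac{ck}{L^2}\le\phi_k\le C\Bigl(\frac k{L^2}+\log L\Bigr),\qquad
\bR_k\le Ck^{C/L^2}\Bigl(L+\bigl(k/L^3\bigr)^{1/2}\Bigr).
\end{equation}
If $k\ge3$ and $\log k\le L^2\le k/\log k$, then $\phi_k\asymp k/L^2$ and $\bR_k\asymp\sigma_k$.
\end{theorem}

So Theorem~\ref{T:lower} is sharp for every order of $\phi_k$ between $\log k$ and $k/\log k$. Our last result describes the behavior on a fixed graph.

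\begin{theorem}\label{T:fixed}
Let
\begin{equation}
\mathcal P:=\bigl\{(a,a')\colon \tfrac15\le a\le a'\le1,\ 2a+a'\ge1\bigr\}.
\end{equation}
\begin{enumerate}
\item On every infinite connected graph of bounded degree, $(\ua,\oa)\in\mathcal P$ and $\limsup_{k\to\infty}k^{-1/3}\bR_k>0$.
\item Let $d\ge3$. Every point of $\mathcal P$ equals $(\ua,\oa)$ for some rooted $d$-regular graph. There is also such a graph with $\bR_k\asymp k^{1/3}$ for all $k\ge1$.
\end{enumerate}
\end{theorem}

A single graph can thus come down to the exponent $1/5$ infinitely often, but only if it also reaches the exponent $3/5$.

\subsection{Discussion}
Theorem~\ref{T:lower} identifies two settings in which the exponent $1/2$ of the cycle is a valid lower bound. If $G$ is infinite, then $\phi_k\ge2k(1-\rho)$, so
\begin{equation}
\bR_k\ge c\,(1-\rho)^{3/4}k^{1/2}.
\end{equation}
Theorem~\ref{T:one} with $L$ large and fixed shows that no larger exponent works for all graphs with $\rho<1$. If instead $2k<|V|<\infty$, then $\sP^{2k}(o,o)\ge1/(\Delta|V|)$, so
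\begin{equation}
\bR_k\ge c\,\bigl(k/\log|V|\bigr)^{1/2}.
\end{equation}
In particular, support of order $k^{1/5}$ requires $\log|V|\ge ck^{3/5}$.

Several ingredients come from earlier work. The division into a strong component and traps, and the idea of counting the steps that the conditioned walk makes on the former, are from \cite{BLRV}. Proposition~\ref{P:steps} is our counterpart of their Proposition~4.1. Theorem~\ref{T:fifth} needs a finer count, in which a neighborhood of each trap is exempted. Trees with long pipes are a familiar source of return probabilities $\exp(-k^{1/3})$; see Vir\'ag~\cite{Virag}. Our graphs are also relatives of two examples in \cite{MRS}: a near-clique attached to a tree, and the example showing that their bound on Perron eigenvectors is nearly sharp. The comparison of a set with a slightly larger one in Section~\ref{S:lower} follows the scheme of \cite{MRS}.

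We have not tried to optimize the dependence on the degree, and we do not know what it should be. Nor do we claim that $\bR_k\ge c\sigma_k$ is sharp up to a constant outside the range in Theorem~\ref{T:one}.

\section{Lower bounds on the support}\label{S:lower}
In this section we prove Theorem~\ref{T:lower}. Inner products and norms are taken with respect to $\pi(x):=\deg(x)$. For finite $S\subset V$, let $\sP_S$ be the restriction of $\sP$ to $S\times S$, and let $\lambda(S)$ be its largest eigenvalue. This is also the norm of $\sP_S$, and it increases with $S$. For connected $S$, let $\psi_S$ be the positive eigenfunction with $\|\psi_S\|_2=1$, extended by zero. Let $\SSS_s$ be the family of connected sets $S\ni o$ with $2\le|S|\le s$.

The first lemma is essentially contained in \cite[Section~3]{MRS}.

\begin{lemma}\label{L:basic}
Let $s\ge2$ be an integer. Then $|\SSS_s|\le\Delta^{2s}$ and
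\begin{equation}\label{E:union}
P^o(R_k\le s,\,X_{2k}=o)\le\sum_{S\in\SSS_s}\lambda(S)^{2k}.
\end{equation}
Moreover, for every $S\in\SSS_s$,
\begin{equation}\label{E:harnack}
\sP^{2k}(o,o)\ge\pi(o)\psi_S(o)^2\lambda(S)^{2k}\ge\Delta^{-3s}\lambda(S)^{2k}.
\end{equation}
\end{lemma}

\begin{proof}
Each $S\in\SSS_s$ is the set of vertices of some walk of length $2s$ from $o$: tour a spanning tree and then move back and forth along an edge. This bounds $|\SSS_s|$. Since $\sP_S^{2k}(o,o)\le\lambda(S)^{2k}$, a union bound gives \eqref{E:union}.

The first inequality in \eqref{E:harnack} is the spectral theorem for $\sP_S$. For neighbors $x,y\in S$ we have $\psi_S(x)\ge\lambda(S)\psi_S(x)\ge\psi_S(y)/\Delta$. Also $\max\psi_S^2\ge1/(\Delta s)$. Hence $\psi_S(o)^2\ge\Delta^{-2s+1}/s\ge\Delta^{-3s}$.
\end{proof}

Next we bound the gain from adding to $S$ its outer vertex boundary $\partial S$. The corresponding gain in \cite{MRS} is of order $|S|^{-4}$. What we need is its dependence on $1-\lambda(S)$.

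\begin{lemma}\label{L:extend}
Let $S\ne V$ be finite and connected, and let $\gamma:=1-\lambda(S)$. Then
\begin{equation}
\lambda(S\cup\partial S)\ge\lambda(S)+\frac{\gamma^{3/2}}{4\Delta^2|S|}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi=\psi_S$ and $\lambda=\lambda(S)$. Then $\sP\psi=\lambda\psi+g$, where $g\ge0$ is supported on $\partial S$. Summing against $\pi$ gives $\|g\|_1=\gamma\|\psi\|_1$.

To bound $\|\psi\|_1$, take a self-avoiding path $z_0,\dots,z_m$ from a maximizer of $\psi$ to a vertex outside $S$. The sum of $(\psi(x)-\psi(y))^2$ over all edges is $\langle\psi,(1-\sP)\psi\rangle=\gamma$. So, by Cauchy--Schwarz,
\begin{equation}
\|\psi\|_\infty^2=\sum_{i<m}\bigl(\psi(z_i)-\psi(z_{i+1})\bigr)\bigl(\psi(z_i)+\psi(z_{i+1})\bigr)\le2\gamma^{1/2}.
\end{equation}
Since $1=\|\psi\|_2^2\le\|\psi\|_\infty\|\psi\|_1$, we get $\|\psi\|_1^2\ge\frac12\gamma^{-1/2}$. Therefore
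\begin{equation}
\|g\|_2^2\ge\frac{\|g\|_1^2}{\pi(\partial S)}\ge\frac{\gamma^{3/2}}{2\Delta^2|S|}.
\end{equation}
Now test with $h:=\psi+g$. As $\langle\psi,g\rangle=0$ and $\langle g,\sP g\rangle\ge0$, we have $\langle h,(\sP-\lambda)h\rangle\ge(2-\lambda)\|g\|_2^2\ge\|g\|_2^2$. Also $\|h\|_2^2=1+\|g\|_2^2\le2$. The claim follows from the variational principle.
\end{proof}

When the return probability is large, it is better to ignore the conditioning. The estimate we need follows from \cite{BF}, but for bounded degree it has a short proof.

\begin{lemma}\label{L:range}
If $s\ge1$ is an integer and $|V|>2s$, then
\begin{equation}
P^o(R_k\le s)\le2\exp\bigl(-k/(12\Delta s^2)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $y\in V$ and a connected set $A\ni y$ with $|A|=2s+1$. Each $a\in A\setminus\{y\}$ is joined to $y$ by a path of length at most $2s$. By Rayleigh monotonicity \cite[Chapter~2]{LP}, the walk from $y$ returns to $y$ before hitting $a$ with probability at most $1-1/(2\Delta s)$. So it makes $m:=4\Delta s$ returns before hitting $a$ with probability at most $\e^{-2}$. If it makes $m$ returns while visiting at most $s$ vertices, then it misses more than $s$ of these $2s$ points. By Markov's inequality, this has probability at most $1/2$.

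Now start the walk anywhere, and let $\tau$ be the first time at which it has visited more than $s$ vertices. Let $V_y$ count the visits to $y$ before time $\tau$. The strong Markov property gives $E(V_y)\le2m\,P(V_y\ge1)$. At most $s$ vertices have $V_y\ge1$, so $E(\tau)\le2ms=8\Delta s^2$.

Hence, from any starting point, the probability of seeing at most $s$ vertices in $16\Delta s^2$ steps is at most $1/2$. Applying this to consecutive blocks of steps gives $P^o(R_k\le s)\le2^{-\lfloor k/(8\Delta s^2)\rfloor}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Let $\epsilon>0$ be small, depending on $\Delta$. We may assume that $s$ is an integer with $2\le s\le\epsilon\sigma_k$, because \eqref{E:lower} is trivial for $s>\epsilon\sigma_k$ once $c\le\epsilon^2\log2$.

Suppose first that $\sigma_k=(k/\phi_k)^{1/2}$. Then $s\le k$, so Lemma~\ref{L:range} applies. Dividing by $\sP^{2k}(o,o)\ge\e^{-\phi_k}$ bounds the conditional probability by
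\[
2\exp\Bigl(-\phi_k\Bigl[\frac{\sigma_k^2}{12\Delta s^2}-1\Bigr]\Bigr).
\]
For small $\epsilon$ this gives \eqref{E:lower}.

Suppose next that $\sigma_k=\phi_k^{3/4}k^{-1/4}$. Then $s\le\epsilon\phi_k$. For $S\in\SSS_s$, \eqref{E:harnack} yields
\[
\lambda(S)^{2k}\le\Delta^{3s}\e^{1-\phi_k}\le\e^{-\phi_k/2}.
\]
Since $\phi_k\le Ck$, it follows that $1-\lambda(S)\ge c\phi_k/k$. In particular, $S\ne V$. The set $S\cup\partial S$ belongs to $\SSS_{\Delta s}$, and $k(\phi_k/k)^{3/2}=\sigma_k^2$. So Lemma~\ref{L:extend} and \eqref{E:harnack} give
\begin{equation}
\lambda(S)^{2k}\le\e^{-c\sigma_k^2/s}\lambda(S\cup\partial S)^{2k}\le\e^{-c\sigma_k^2/s}\Delta^{3\Delta s}\,\sP^{2k}(o,o).
\end{equation}
By \eqref{E:union}, the conditional probability is at most $\exp(Cs-c\sigma_k^2/s)$. For small $\epsilon$ this again gives \eqref{E:lower}.

The bound on $\bR_k$ follows by taking $s$ to be a small multiple of $\sigma_k$.
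\end{proof}

\section{Trapping in decorated trees}\label{S:trap}
Here we prove Theorems~\ref{T:fifth} and~\ref{T:one}. Fix $d\ge3$, set $b:=d-1$, and let $\T$ denote both the $d$-regular tree and its vertex set. Distances between vertices and edges of $\T$ are measured in $\T$.

A \emph{bead} is the complete graph on $d+1$ vertices with one edge removed. The ends of the removed edge are its \emph{ports}. To insert a \emph{trap of length $L$} into an edge $\langle u,v\rangle$, delete that edge and string $L$ beads between $u$ and $v$. That is, join $u$ to a port of the first bead, the other port of that bead to a port of the second, and so on, ending at $v$. This preserves $d$-regularity. The set $K$ of new vertices, which we also call the trap, has size $(d+1)L$. We write $u_K$ for a fixed choice of one of $u,v$.

A \emph{decorated tree} is obtained from $\T$ by inserting traps into a set of edges at mutual distance at least $2$. The set $\T$ plays the role of the strong component of \cite{BLRV}. For $B\subset V$, let
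\begin{equation}
N_B:=\bigl|\{1\le t\le2k\colon X_t\in B\}\bigr|.
\end{equation}
Thus $N_\T$ is the number of steps made, by time $2k$, by the walk observed only on the strong component.

All graphs from now on in this section are regular, so we use counting measure. Write $\|f\|_A^2:=\sum_{x\in A}f(x)^2$ and
\begin{equation}
\EE(f):=\sum_{\langle x,y\rangle\in E}\bigl(f(x)-f(y)\bigr)^2=d\,\langle f,(1-\sP)f\rangle.
\end{equation}
Test functions are always finitely supported. Finally, set $\kappa:=1/(6d^3)$ and define $\theta>0$ by $\e^{-\theta}=1-\kappa/d$.

We start with the inequality that makes the strong component strong. It is an instance of the discrete Cheeger inequality.

\begin{lemma}\label{L:forest}
Let $F$ be a forest in which all degrees are $d-1$ or $d$, and no two vertices of degree $d-1$ are adjacent. Let $\EE_F(f)$ be the sum of $(f(x)-f(y))^2$ over the edges of $F$. Then $\EE_F(f)\ge3\kappa\|f\|_F^2$.
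\end{lemma}

\begin{proof}
Let $A$ be a finite set of vertices, let $A'$ consist of those of degree $d$, and let $e$ be the number of edges leaving $A$. Since $A$ spans at most $|A|$ edges, $e\ge\sum_{x\in A}(\deg x-2)\ge|A'|$. Each vertex of $A\setminus A'$ has at least two edges, and each of these either leaves $A$ or ends in $A'$. So $2|A\setminus A'|\le e+d|A'|$, and hence $|A|\le de$.

Apply this to the level sets of $f^2$ and use Cauchy--Schwarz:
\[
\|f\|_F^2\le d\sum_{\langle x,y\rangle\in F}\bigl|f(x)^2-f(y)^2\bigr|\le d\,\EE_F(f)^{1/2}\bigl(2d\|f\|_F^2\bigr)^{1/2}.
\]
Thus $\|f\|_F^2\le2d^3\EE_F(f)$.
\end{proof}

For a trap $K$, let $\EE_K(f)$ be the part of $\EE(f)$ that comes from edges with at least one end in $K$.

\begin{lemma}\label{L:trap}
Let $K$ be a trap of length $L$. For every $f$,
\begin{equation}\label{E:poinc}
\|f\|_K^2\le2|K|^2\bigl(f(u_K)^2+\EE_K(f)\bigr).
\end{equation}
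There is $f\ne0$ supported on $K$ with $\EE(f)\le6L^{-2}\|f\|^2$. Moreover, $\lambda(K)\ge\e^{-C/L^2}$.
\end{lemma}

\begin{proof}
Each $x\in K$ is joined to $u_K$ through $K$ by a path of at most $|K|$ edges. So $f(x)^2\le2f(u_K)^2+2|K|\EE_K(f)$, and \eqref{E:poinc} follows by summing over $x$.

Next let $f$ equal $\min\{i,L+1-i\}$ on the $i$-th bead and zero off $K$. Then $\EE(f)\le2L$ and $\|f\|^2\ge(d+1)L^3/12\ge L^3/3$. This gives the second claim and $\lambda(K)\ge1-2/L^2$. Since also $\lambda(K)\ge1/d$, the last claim follows.
\end{proof}

Inequalities between quadratic forms will be turned into bounds on closed walks as follows. Let $\{X\subset U\}$ denote the event that $X_t\in U$ for all $t\le2k$.

\begin{lemma}\label{L:tilt}
Let $B\subset U\subset V$ and $\mu\in[0,d]$. Suppose that $\EE(f)\ge\mu\|f\|^2+\kappa\|f\|_B^2$ for all $f$ supported in $U$. Then, for every $o\in U$,
\begin{equation}
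E^o\bigl(\e^{\theta N_B};\,X\subset U,\,X_{2k}=o\bigr)\le(1-\mu/d)^{2k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta$ be multiplication by $\e^{\theta1_B}$, and let $M:=\Theta^{1/2}\sP_U\Theta^{1/2}$. The expectation equals $(\sP_U\Theta)^{2k}(o,o)=M^{2k}(o,o)$. By hypothesis,
\[
\langle f,\sP f\rangle\le\Bigl(1-\frac\mu d\Bigr)\|f\|^2-\frac\kappa d\|f\|_B^2\le\Bigl(1-\frac\mu d\Bigr)\langle f,\Theta^{-1}f\rangle.
\]
So $M\le1-\mu/d$ in the sense of forms. As $M$ is symmetric with nonnegative entries, $\|M\|\le1-\mu/d$.
\end{proof}

A first consequence is that many steps on the strong component are expensive, and so is avoiding all long traps.

\begin{proposition}\label{P:steps}
On any decorated tree, for every vertex $o$,
\begin{equation}\label{E:steps}
E^o\bigl(\e^{\theta N_\T};\,X_{2k}=o\bigr)\le1.
\end{equation}
If $L\ge1$ and $U$ is the complement of the traps of length greater than $L$, then
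\begin{equation}\label{E:short}
P^o(X\subset U,\,X_{2k}=o)\le\e^{-ck/L^2}.
\end{equation}
\end{proposition}

\begin{proof}
The edges of $\T$ without a trap form a forest as in Lemma~\ref{L:forest}. Hence
\[
\EE(f)\ge3\kappa\|f\|_\T^2+\sum_K\EE_K(f).
\]
Lemma~\ref{L:tilt} with $U=V$, $B=\T$ and $\mu=0$ gives \eqref{E:steps}. The vertices $u_K$ are distinct, so for $f$ supported in $U$ the same display and \eqref{E:poinc} give $\EE(f)\ge cL^{-2}\|f\|^2$. Lemma~\ref{L:tilt} with $B=\emptyset$ then gives \eqref{E:short}.
\end{proof}

The bound \eqref{E:steps} alone will lead to the exponent $1/3$. To reach $1/5$ we must not charge the walk for steps close to a trap, since these mostly revisit the same vertices.

Let $K$ be a trap of length $L$, let $r\ge0$, and suppose that all other trap edges are at distance at least $2r+2$ from the edge of $K$. Let $S_i$ be the set of the $2b^i$ vertices of $\T$ at distance $i$ from that edge. Define the \emph{cell} of $K$ by
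\begin{equation}
W:=K\cup S_0\cup\dots\cup S_r,\qquad\text{so that}\qquad|W|\le C(L+b^r).
\end{equation}
The number $\lambda_{L,r}:=\lambda(W)$ depends only on $d$, $L$ and $r$. Let $\EE_W(f)$ be the part of $\EE(f)$ that comes from edges with both ends in $W$, and put
\begin{equation}\label{E:mu}
\mu_{L,r}:=\min_{f|_W\ne0}\frac{\EE_W(f)+\kappa\|f\|_{S_r}^2}{\|f\|_W^2}.
\end{equation}
This describes the cell with weak killing on its rim $S_r$, whereas $\lambda_{L,r}$ describes killing at the first exit. The key estimate is that the two hardly differ.

\begin{lemma}\label{L:cell}
Let $L\ge L_0$ and $r\ge0$. Then $\mu_{L,r}\le6/L^2\le\kappa/4$ and
\begin{equation}\label{E:cell}
1-\mu_{L,r}/d\le\lambda_{L,r}\exp(\delta_{L,r}),\qquad\text{where}\qquad\delta_{L,r}:=CL^{-3}b^{-r}\e^{Cr/L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\mu=\mu_{L,r}$. The test function from Lemma~\ref{L:trap} gives $\mu\le6/L^2$, and $6/L_0^2\le\kappa/4$.

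By the Perron--Frobenius theorem, \eqref{E:mu} has a unique minimizer $f>0$ on $W$ with $\|f\|_W=1$. The symmetries of the cell act transitively on $S_r$, so $f$ is constant there. It satisfies
\begin{equation}\label{E:eig}
\sum_{y\in W\colon y\sim x}\bigl(f(x)-f(y)\bigr)+\kappa1_{S_r}(x)f(x)=\mu f(x),\qquad x\in W.
\end{equation}
Set $m_i:=\sum_{x\in S_i}f(x)$ and
\[
\Phi_i:=\mu\Bigl(\sum_{x\in K}f(x)+m_0+\dots+m_i\Bigr),\qquad-1\le i\le r.
\]
Summing \eqref{E:eig} over $K\cup S_0\cup\dots\cup S_i$ shows that $\Phi_i$ is the flux out of this set:
\begin{equation}
\Phi_i=bm_i-m_{i+1}\quad(0\le i<r),\qquad\Phi_r=\kappa m_r.
\end{equation}

We claim that $\Phi_i\ge\kappa m_i$ for $0\le i\le r$. This holds for $i=r$. If it holds for $i+1$, then $\Phi_i=\Phi_{i+1}-\mu m_{i+1}\ge\frac34\kappa m_{i+1}$, and so
\[
2m_i\le bm_i=\Phi_i+m_{i+1}\le\Bigl(1+\frac4{3\kappa}\Bigr)\Phi_i\le\frac2\kappa\,\Phi_i.
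\]
The claim follows by backward induction.

Consequently $\Phi_{i-1}=\Phi_i-\mu m_i\ge(1-\mu/\kappa)\Phi_i$ for $0\le i\le r$. By Cauchy--Schwarz, $\Phi_{-1}\le\mu|K|^{1/2}\le CL^{-3/2}$. Hence $m_r\le CL^{-3/2}\e^{Cr/L^2}$. Since $f$ is constant on $S_r$,
\begin{equation}
\|f\|_{S_r}^2=\frac{m_r^2}{2b^r}\le CL^{-3}b^{-r}\e^{Cr/L^2}.
\end{equation}

Finally, extend $f$ by zero. Then $\EE(f)=\EE_W(f)+b\|f\|_{S_r}^2\le\mu+d\|f\|_{S_r}^2$. The variational principle gives $1-\mu/d\le\lambda_{L,r}+\|f\|_{S_r}^2$. As $\lambda_{L,r}\ge1/d$, this implies \eqref{E:cell}.
\end{proof}

We can now bound the number of steps on the strong component outside the cells. Let $c_0:=(\kappa/12)^{1/2}/(d+1)$.

\begin{proposition}\label{P:main}
Let $L\ge L_0$ and $r\ge0$. In a decorated tree, designate some traps of length $L$ as \emph{main}. Suppose that the edge of each main trap is at distance at least $2r+2$ from all other trap edges. Let $B$ be the set of vertices of $\T$ that lie in no cell of a main trap. Let $U$ be the complement of the non-main traps of length greater than $c_0L$. Then, for every $o\in U$,
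\begin{equation}
E^o\bigl(\e^{\theta N_B};\,X\subset U,\,X_{2k}=o\bigr)\le\lambda_{L,r}^{2k}\exp(2k\delta_{L,r}).
\end{equation}
\end{proposition}

\begin{proof}
Let $F$ be the forest whose vertices are those of $B$ and of the rims of the main cells, and whose edges are the edges of $\T$ that carry no trap and do not lie inside a main cell. The vertices of degree $d-1$ in $F$ are the rim vertices and the ends of the non-main trap edges. All others have degree $d$. By the spacing assumptions, no two vertices of degree $d-1$ are adjacent in $F$, and the ends of non-main trap edges lie in $B$.

Let $f$ be supported in $U$, and write $\mu=\mu_{L,r}$. Every edge of the graph lies inside a main cell, belongs to $F$, or touches a non-main trap. By Lemma~\ref{L:forest},
\begin{equation}\label{E:split}
\EE(f)\ge\sum_{W\text{ main}}\bigl[\EE_W(f)+\kappa\|f\|_{\text{rim of }W}^2\bigr]
+\sum_{K\text{ non-main}}\bigl[\EE_K(f)+\kappa f(u_K)^2\bigr]+2\kappa\|f\|_B^2.
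\end{equation}
Each bracket in the first sum is at least $\mu\|f\|_W^2$, by \eqref{E:mu}. Consider a bracket in the second sum. If $K$ has length greater than $c_0L$, then $f$ vanishes on $K$. Otherwise \eqref{E:poinc} bounds the bracket below by
\[
\frac{\kappa}{2|K|^2}\|f\|_K^2\ge\frac6{L^2}\|f\|_K^2.
\]
In both cases it is at least $\mu\|f\|_K^2$. Since $\mu\le\kappa$, \eqref{E:split} yields $\EE(f)\ge\mu\|f\|^2+\kappa\|f\|_B^2$. Now apply Lemmas~\ref{L:tilt} and~\ref{L:cell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:one}]
Insert a single trap $K$ of length $L$ into $\T$, and let $o$ be a maximizer of $\psi_K$. The first inequality in \eqref{E:harnack} and Lemma~\ref{L:trap} give $\sP^{2k}(o,o)\ge\e^{-Ck/L^2}/|K|$. Together with \eqref{E:short}, this proves the bounds on $\phi_k$.

Let $r\ge0$ be the least integer with $b^r\ge(k/L^3)^{1/2}$, and put $s:=L+(k/L^3)^{1/2}$. The cell $W$ of $K$ then satisfies $|W|\le Cs$, and $k\delta_{L,r}\le Ck^{C/L^2}s$. By \eqref{E:harnack}, $\sP^{2k}(o,o)\ge\e^{-Cs}\lambda_{L,r}^{2k}$. Proposition~\ref{P:main}, with $K$ main and $U=V$, gives
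\[
E^o\bigl(\e^{\theta N_B}\,\big|\,X_{2k}=o\bigr)\le\exp\bigl(Ck^{C/L^2}s\bigr).
\]
Since $R_k\le|W|+N_B$, Jensen's inequality completes the proof of \eqref{E:one}.

If $\log k\le L^2\le k/\log k$, then $k^{C/L^2}\le C$ and $\phi_k\asymp k/L^2$. So $\sigma_k\asymp s$, and Theorem~\ref{T:lower} supplies the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fifth}]
Erd\H os and Sachs~\cite{ES} proved that for every $g\ge3$ there is a $d$-regular graph of girth at least $g$ with at most $C^g$ vertices. Let $H$ be a connected such graph with $g=2k+3$. Its balls of radius $k$ are trees, so it has more than $2^k$ vertices. Set
\[
L:=\lceil k^{1/5}\rceil,\qquad r:=\lceil\log_bL\rceil.
\]
We may assume that $k$ is so large that $L\ge\max\{L_0,4r+4\}$. Indeed, for bounded $k$ the graph $H$ itself will do, because $R_k\le2k$.

Choose a maximal family of edges of $H$ at mutual distance at least $L$, and insert a trap of length $L$ into each. The resulting graph $G$ is connected and $d$-regular, with $2^k<|V|\le C^k$.

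The universal covering $\T\to H$ extends to a covering of $G$ by a decorated tree $\tilde G$. By the girth assumption, distinct lifts of a vertex of $G$ are more than $2k$ apart. So lifting is a bijection between closed walks of length $2k$ at a vertex of $G$ and at any of its lifts, and projecting back does not increase the support. It therefore suffices to prove the bound on $\tilde G$. There the trap edges are at mutual distance at least $L$, and every vertex of $\T$ is within distance $L$ of one of them.

Declare all traps of $\tilde G$ main. Each cell has at most $CL$ vertices. Any vertex $o$ belongs to a connected set of size at most $CL$ that contains a cell, namely a nearest cell together with a shortest path to it. So \eqref{E:harnack} gives $\sP^{2k}(o,o)\ge\e^{-CL}\lambda_{L,r}^{2k}$. Since $k\le L^5$ and $b^r\ge L$, we also have $k\delta_{L,r}\le CL$. Proposition~\ref{P:main} now yields
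\begin{equation}\label{E:NB}
E^o\bigl(\e^{\theta N_B}\,\big|\,X_{2k}=o\bigr)\le\e^{CL}.
\end{equation}

A passage from one cell to another takes at least $L-2r-1\ge L/2$ steps in $B$. So a closed walk meets at most $1+2N_B/L$ cells, and
\[
R_k\le N_B+CL\,(1+2N_B/L)\le C(L+N_B).
\]
The theorem follows from \eqref{E:NB}.
\end{proof}

\section{Refinements on a fixed graph}
It remains to prove Theorem~\ref{T:fixed}. The constraint $2\ua+\oa\ge1$ arises as follows. If the support is small at all times, then the return probability is almost multiplicative in time. This makes it either large or exponentially small, and Theorem~\ref{T:lower} applies in both cases.

\begin{proposition}\label{P:trade}
Let $G$ be infinite, connected and of bounded degree. Suppose that $\bR_k\le Ak^a$ for all $k\ge1$, where $A\ge1$ and $0\le a<1$. Then $\inf_{k\ge1}k^{-(1-a)/2}\bR_k>0$.
\end{proposition}

\begin{proof}
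If $\rho<1$, then $\phi_k\ge2k(1-\rho)$, and Theorem~\ref{T:lower} gives the stronger exponent $1/2$. So assume $\rho=1$, which means that $\phi_k/k\to0$.

Let $s:=\lfloor2A(2k)^a\rfloor$. By Markov's inequality, a closed walk of length $4k$ has support at most $s$ with probability at least $1/2$. Using \eqref{E:union} at time $4k$ and \eqref{E:harnack} at time $2k$, we get
\[
\sP^{4k}(o,o)\le2\Delta^{2s}\max_{S\in\SSS_s}\lambda(S)^{4k}\le2\Delta^{8s}\,\sP^{2k}(o,o)^2.
\]
Taking logarithms,
\begin{equation}
\frac{\phi_k}k\le\frac{\phi_{2k}}{2k}+CAk^{a-1}.
\end{equation}
Iterating along $k,2k,4k,\dots$ gives $\phi_k\le A'k^a$, with $A'$ independent of $k$. By Theorem~\ref{T:lower}, $\bR_k\ge c(k/\phi_k)^{1/2}\ge c(k^{1-a}/A')^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fixed}(1)]
Theorem~\ref{T:lower} gives $\ua\ge1/5$, and $R_k\le2k$ gives $\oa\le1$. If $\oa<1$, Proposition~\ref{P:trade} applies to every $a\in(\oa,1)$. So $2\ua+\oa\ge1$ in all cases. Finally, if $\bR_k=o(k^{1/3})$, then Proposition~\ref{P:trade} with $a=1/3$ gives a contradiction.
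\end{proof}

For the examples we place longer and longer traps along a ray $o=x_0,x_1,\dots$ of $\T$. Let $(L_j)_{j\ge1}$ be a strictly increasing sequence of positive integers, and let $(D_j)_{j\ge1}$ be integers with
\begin{equation}
L_j\le D_j,\qquad D_1\ge2,\qquad D_{j+1}\ge2D_j.
\end{equation}
Insert a trap $K_j$ of length $L_j$ into an edge at $x_{D_j}$ that does not belong to the ray. Let $A_j$ be the event that, by time $2k$, the walk enters some $K_i$ with $i\ge j$.

\begin{lemma}\label{L:ray}
On this decorated tree there are constants $c_1,C_1$, depending only on $d$, such that for all $j,k\ge1$,
\begin{gather}
\phi_k\le C_1(D_j+k/L_j^2),\qquad\bR_k\le C\phi_k,\label{E:ray1}\\
P^o(A_j,\,X_{2k}=o)\le\e^{-\theta D_j},\qquad P^o(A_{j+1}^{\mathrm c},\,X_{2k}=o)\le\e^{-c_1k/L_j^2}.\label{E:ray2}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $\phi_k$ follows from Lemma~\ref{L:trap} and \eqref{E:harnack}, applied to the set $\{x_0,\dots,x_{D_j}\}\cup K_j$. On $A_j$ the walk visits $x_1,\dots,x_{D_j}$, so $N_\T\ge D_j$. Thus \eqref{E:ray2} follows from Proposition~\ref{P:steps}.

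If $K_j$ is the last trap in the sequence that the walk enters, then the traps contribute at most $\sum_{i\le j}|K_i|\le2(d+1)D_j\le CN_\T$ vertices to the support. Hence $R_k\le CN_\T$ for every closed walk. By \eqref{E:steps} and Jensen's inequality, $\theta E^o(N_\T\,|\,X_{2k}=o)\le\phi_k$.
\end{proof}

With rapidly growing sequences, the closed walk uses one trap over a long range of times and then moves to the next. This makes the support oscillate.

\begin{proposition}\label{P:osc}
Let $\eta\in[0,1]$ and $\beta\in[1,\infty]$. Suppose that, as $j\to\infty$,
\begin{equation}\label{E:seq}
\frac{L_{j+1}}{L_j}\to\infty,\qquad\frac{D_{j+1}}{D_j}\to\infty,\qquad\frac{\log L_j}{\log D_j}\to\eta,\qquad\frac{\log D_{j+1}}{\log D_j}\to\beta.
\end{equation}
Then
\begin{equation}\label{E:exps}
\ua=\frac1{\min\{\beta+2\eta,\,2+3\eta\}},\qquad\oa=\frac1{1+2\eta/\beta}.
\end{equation}
\end{proposition}

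\begin{proof}
Call the two right-hand sides $a$ and $a'$. Fix an integer $M\ge2(C_1+1)/c_1$, let $\epsilon:=\theta/(4C_1)$, and set
\[
k_j:=MD_jL_{j-1}^2,\qquad k_j^\star:=\min\bigl\{D_j^2L_j^3,\ \lfloor\epsilon D_{j+1}L_j^2\rfloor\bigr\}.
\]
By \eqref{E:seq}, $\log D_j/\log k_j\to a'$ and $\log D_j/\log k_j^\star\to a$. Throughout, $j$ is large.

\smallskip\noindent\emph{Step 1: a lower bound.} We claim that
\begin{equation}\label{E:both}
\bR_k\ge c\max\bigl\{D_j,\,(k/L_j^3)^{1/2}\bigr\},\qquad k_j\le k\le k_{j+1}.
\end{equation}
By Lemma~\ref{L:ray}, $L_j/L_{j-1}\to\infty$ and the choice of $M$,
\[
P^o(A_j^{\mathrm c}\,|\,X_{2k}=o)\le\exp\Bigl(-\frac{c_1k}{L_{j-1}^2}+\frac{C_1k}{L_j^2}+C_1D_j\Bigr)\le\e^{-D_j}.
\]
On $A_j$ we have $R_k\ge D_j$, which gives the first bound. Next, $k/L_j^2\le MD_{j+1}$, so \eqref{E:ray2} yields
\[
\sP^{2k}(o,o)\le\e^{-\theta D_{j+1}}+\e^{-c_1k/L_j^2}\le2\e^{-ck/L_j^2}.
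\]
Thus $\phi_k\ge ck/L_j^2$, and Theorem~\ref{T:lower} gives the second bound.

\smallskip\noindent\emph{Step 2: the upper exponent.} Taking $k=k_j$ in \eqref{E:both} shows that $\oa\ge a'$. Conversely, $\bR_k\le C(D_j+k/L_j^2)$ by \eqref{E:ray1}. For $k_j\le k\le k_{j+1}$,
\[
\frac{\log D_j}{\log k}\le\frac{\log D_j}{\log k_j},\qquad\frac{\log(k/L_j^2)}{\log k}\le\frac{\log(MD_{j+1})}{\log k_{j+1}}.
\]
Both right-hand sides tend to $a'$, so $\oa=a'$.

\smallskip\noindent\emph{Step 3: the lower exponent is at least $a$.} Let $k_j\le k\le k_{j+1}$ and $k':=\min\{k,D_j^2L_j^3\}$. Then $k'\le Ck_j^\star$. If $k'=k$, use the first term in \eqref{E:both}. Otherwise use the second, noting that $\log(k/L_j^3)/\log k$ increases with $k$ and that $(k'/L_j^3)^{1/2}=D_j$. In both cases,
\[
\frac{\log\bR_k}{\log k}\ge\frac{\log D_j}{\log k'}-o(1)\ge a-o(1).
\]

\smallskip\noindent\emph{Step 4: the lower exponent is at most $a$.} Take $k=k_j^\star$. By Lemma~\ref{L:ray} and the choice of $\epsilon$,
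\[
P^o(A_{j+1}\,|\,X_{2k}=o)\le\exp\bigl(-\theta D_{j+1}+C_1D_j+C_1\epsilon D_{j+1}\bigr)\le\e^{-\theta D_{j+1}/2}.
\]
Since $R_k\le2D_j^5$, this event contributes $o(1)$ to $\bR_k$.

Now apply Proposition~\ref{P:main} with $K_j$ as the only main trap, $L=L_j$ and $r:=\lceil\log_bD_j\rceil$. The other trap edges are at distance at least $D_j/2\ge2r+2$ from that of $K_j$. Also $L_i\le c_0L_j$ for $i<j$, so $\{X\subset U\}=A_{j+1}^{\mathrm c}$. The cell $W$ of $K_j$ has at most $CD_j$ vertices. Applying \eqref{E:harnack} to $W\cup\{x_0,\dots,x_{D_j}\}$ gives $\sP^{2k}(o,o)\ge\e^{-CD_j}\lambda_{L,r}^{2k}$. Moreover, $k\le D_j^2L_j^3$ and $L_j\to\infty$ imply $k\delta_{L,r}\le D_j^{1+o(1)}$. Hence
\[
E^o\bigl(\exp(\theta N_B1_{A_{j+1}^{\mathrm c}})\,\big|\,X_{2k}=o\bigr)\le1+\exp\bigl(D_j^{1+o(1)}\bigr).
\]
On $A_{j+1}^{\mathrm c}$ we have $R_k\le N_B+|W|+\sum_{i<j}|K_i|\le N_B+CD_j$. By Jensen's inequality, $\bR_k\le D_j^{1+o(1)}$, and so $\ua\le a$.
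\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fixed}(2)]
First take $L_j=D_j=2^j$. Choosing $j$ with $2^j\asymp k^{1/3}$ in \eqref{E:ray1} gives $\bR_k\le C\phi_k\le Ck^{1/3}$. Theorem~\ref{T:lower} then gives $\bR_k\ge c(k/\phi_k)^{1/2}\ge ck^{1/3}$.

Next, every pair $(\eta,\beta)\in[0,1]\times[1,\infty]$ occurs in \eqref{E:seq}. Indeed, let $Z_j:=\lceil\exp(j^2\beta^j)\rceil$ if $\beta<\infty$, and $Z_j:=\lceil\exp(j^2j!)\rceil$ if $\beta=\infty$. Then take $D_j:=j!\,Z_j$ and $L_j:=j!\,\lceil Z_j^\eta\rceil$.

It remains to check that the pairs \eqref{E:exps} cover $\mathcal P$. Let $(a,a')\in\mathcal P$, and note that $a'\ge1/3$. If $a'<1$, put $\beta:=2\eta a'/(1-a')$ and let $\eta$ run over $[(1-a')/(2a'),1]$. Then $\beta\ge1$ and $\oa=a'$, while
\[
\ua=\max\Bigl\{\frac{1-a'}{2\eta},\,\frac1{2+3\eta}\Bigr\}
\]
moves continuously from $a'$ to $\max\{\frac12(1-a'),\frac15\}$. It therefore takes the value $a$.

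If $a'=1$, the choices $\eta=0$ and $\beta\in[1,2]$ give all $a\in[\frac12,1]$. The choices $\beta=\infty$ and $\eta\in[0,1]$ give all $a\in[\frac15,\frac12]$.
\end{proof}

\end{document}
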